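\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{theonono}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\newtheorem*{remas}{Remarks}

\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Lb}{\mathbf L}
\newcommand{\Nb}{\mathbf N}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Ub}{\mathbf U}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\Rep}{\mathrm R}
\newcommand{\Rcr}{\mathrm R_{cr}}
\newcommand{\Xcr}{\mathcal X_{cr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
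\DeclareMathOperator{\dist}{dist}

\title{The modulus of continuity of semisimplification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G25, 14L24, 22E46, 15A42}
\keywords{complete reducibility, reductive groups over valued fields, moduli spaces, H\"older continuity, Coxeter number}

\begin{document}

\begin{abstract}
Let $G$ be the group of rational points of a connected reductive group over a complete valued field. For local fields, Parreau proved that semisimplification maps $\Hom(\Gamma,G)$ continuously onto its largest Hausdorff quotient. We show that, in terms of suitable normal forms, this map is H\"older continuous with exponent $1/h$, where $h$ is the relative Coxeter number. The constants do not depend on $\Gamma$, the field need not be locally compact, and the exponent is optimal for every $G$ having a proper parabolic subgroup.
\end{abstract}

\maketitle

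\section*{Introduction}

Let $\Gamma$ be a group with a generating set $S$. Let $G$ be the group of rational points of a connected reductive group $\Gb$ over a field $\KK$, complete for a nontrivial absolute value. We embed $\Gb$ in some $\mathrm{SL}(W)$ and fix a norm on $\End(W)$. Let $\Rep$ be the space of representations $\rho:\Gamma\to G$ such that $|\rho|=\sup_{s\in S}|\rho(s)|$ is finite, with the distance $|\rho-\rho'|=\sup_{s\in S}|\rho(s)-\rho'(s)|$. For finite $S$, this is $\Hom(\Gamma,G)$ with its usual topology. The group $G$ acts on $\Rep$ by conjugation.

Following Serre \cite{Se}, $\rho$ is \emph{completely reducible} (cr) if every parabolic $\KK$-subgroup containing $\rho(\Gamma)$ has a Levi $\KK$-subgroup containing $\rho(\Gamma)$. Let $\Rcr$ be the set of cr representations and $\Xcr=\Rcr/G$. For $\KK$ local and $S$ finite, Parreau \cite{Pa} proved that each orbit closure contains exactly one cr orbit, that the resulting map $\pi:\Rep\to\Xcr$ is continuous, and that $\Xcr$ is the largest Hausdorff quotient of $\Rep$. In characteristic zero this also follows from \cite{Lu,Ri,RS,Br}. The algebraic side, that is, existence and uniqueness of the semisimplification, is known over any field \cite{BHMR,BMR}.

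These results give no modulus of continuity for $\pi$. For a single complex $n\times n$ matrix the answer is classical. The eigenvalues are H\"older with exponent $1/n$ (Ostrowski \cite{Os}), they are Lipschitz at normal matrices (Bauer and Fike \cite{BF}), and Henrici \cite{He} interpolated between the two bounds. In this article we prove the three corresponding statements for representations in $G$.

A substitute for normal matrices is needed, because two cr orbits that are close in $\Xcr$ need not be close as sets. For instance, the class of $\mathrm{diag}(1+\eps,1)$ approaches every unipotent matrix, and the class of the identity does not. We use a quantitative form of complete reducibility (Definition~\ref{def-ucr}). Roughly, $\rho$ is \emph{$C$-cr} if, whenever it lies within $\delta$ of a parabolic subgroup, it lies within $C\delta$ of one of its Levi subgroups, taken from a bounded family. This is required at all scales $\delta$ with the same $C$.

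Let $h-1$ be the largest height of a relative root of $\Gb$, with $h=1$ if there is no root. For an irreducible reduced relative root system, $h$ is the Coxeter number. It equals $n$ for $\mathrm{GL}_n$, $30$ for split $E_8$, $2$ for $\mathrm{SO}(3,1)$, and $3$ for $\mathrm{SU}(2,1)$.

\begin{theonono}
There is a constant $C_0$, independent of $\Gamma$ and $S$, with the following properties.
\begin{enumerate}
\item The closure of the orbit of any $\rho\in\Rep$ contains exactly one cr orbit. This orbit contains $C_0$-cr representations, called the \emph{normal forms} of $\rho$. The space $\Xcr$ is the largest Hausdorff quotient of $\Rep$ under $G$.
\item For every $r>0$ there is a constant $C$, independent of $\Gamma$ and $S$, such that, if $|\rho|,|\rho'|\le r$ and $\sigma,\sigma'$ are normal forms of $\rho,\rho'$, then
\[
|k\cdot\sigma-\sigma'|\le C\,|\rho-\rho'|^{1/h}
\]
for some $k\in G$ with $|k|\le C$.
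\item Suppose that $h\ge2$, that $S$ is finite, and that $\Gamma$ maps onto a free group of rank two. Then the exponent $1/h$ cannot be increased, whatever representatives of the cr orbits are chosen.
\end{enumerate}
\end{theonono}

In fact we prove the bound $C\eps^{1/h}(\eps+\Delta)^{1-1/h}$, where $\eps=|\rho-\rho'|$ and $\Delta$ is the distance from $\rho$ to the set of $C_0$-cr points (Theorem~\ref{thm-holder}). In particular $\pi$ is Lipschitz at normal forms. Over a $p$-adic field with uniformizer $\varpi$, part~(2) says that if two integral representations of any group are congruent modulo $\varpi^N$, then their normal forms are congruent modulo $\varpi^{\lfloor N/h\rfloor-c}$ after a bounded conjugation. Over $\RR$ and $\CC$, it says that the Kempf--Ness map is locally $1/h$-H\"older (Corollary~\ref{cor-KN}). We also obtain the optimal exponent for tuples of vectors in any linear representation of $\Gb$.

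For $\KK=\RR$ and a fixed finitely generated $\Gamma$, \L ojasiewicz's inequality gives some exponent, but not its value. An estimate at a fixed $\rho$ can be obtained by a diagonal rescaling, as for matrices. The difficulty is to make it uniform while the stabilizer of the semisimplification varies. Related quantitative results concern distances between orbits of complex tori \cite{BDMWW}, and the joint spectral radius of $n\times n$ matrices, which is $1/n$-H\"older \cite[Theorem~2.3]{CS}. As in \cite{Pa}, we use the Cartan decomposition and the open Bruhat cell to reduce to diverging sequences in a split torus. We do not use the main theorem of \cite{Pa}, and part~(1) reproves it.

Section~\ref{s-ucr} establishes the Lipschitz estimate. Section~\ref{s-nf} bounds the size of the conjugation that brings a point close to its normal form, and deduces that normal forms exist. Section~\ref{s-quot} proves the theorem.

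\section{Notation and background}

If $\KK$ is archimedean, it is $\RR$ or $\CC$ with the usual absolute value. For $\KK=\RR$ we allow $G$ to be any open subgroup of $\Gb(\RR)$, as in \cite{Pa}. For a $\KK$-subgroup $\mathbf H$ we put $H=\mathbf H(\KK)\cap G$. Constants may depend on $\KK$, on $G$, on the linear representations considered and on their norms. Unless otherwise stated, they do not depend on $S$.

\subsection{The field}
Morphisms of affine $\KK$-varieties are bounded and Lipschitz on bounded sets of rational points. The following fact replaces local compactness.

\begin{lemm}\label{lem-approx}
Let $D=\{z\in\KK^m:\max|z_j|\le|c|\}$ with $c\in\KK^*$, and let $f$ be a polynomial map from $\KK^m$ to a finite-dimensional normed space. If $\inf_D|f|=0$, then $f$ has a zero in $D$.
\end{lemm}

For local fields this is compactness. For a complete non-archimedean field with valuation ring $\mathcal O$, it is a theorem of Moret-Bailly \cite[Cor.~1.2.2]{MB}: an $\mathcal O$-scheme of finite presentation with points modulo every nonzero principal ideal has an $\mathcal O$-point. In particular, a vector-valued regular map on $\Gb$ that tends to $0$ along a bounded sequence of $G$ vanishes at a point of $G$, whose norm is controlled by the bound on the sequence.

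\subsection{Parabolic subgroups}
We refer to \cite[\S\S20--21]{Bo} and \cite{BT}. Fix a maximal split torus $\Ab$, with cocharacter lattice $\Lambda$ and root system $\Phi$. Fix a minimal parabolic subgroup $\Bb=\Zb\Nb$, where $\Zb$ is the centralizer of $\Ab$, and let $\Bb^-=\Zb\Nb^-$ be its opposite.

Each $\mu\in\Lambda$ defines a parabolic subgroup $\Pb_\mu=\Lb_\mu\Ub_\mu$, whose roots are the $\beta$ with $\beta(\mu)\ge0$. Every parabolic $\KK$-subgroup is $G$-conjugate to one of these, and the Levi $\KK$-subgroups of $\Pb_\mu$ are conjugate under $U_\mu$. The product map $\Ub_{-\mu}\times\Lb_\mu\times\Ub_\mu\to\Gb$ is an open immersion, whose image is the \emph{big cell}. As a variety, $\Ub_\mu$ is the product of its root subgroups in any order. It is also $\Ab$-equivariantly isomorphic to its Lie algebra \cite[I.1.3.3]{Ma}, which provides \emph{root coordinates}.

Fix $t\in\KK$ with $q=|t|>1$, positive if $\KK=\RR$, and put $a_\lambda=\lambda(t)$ for $\lambda\in\Lambda$.

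\subsection{Linear actions}
Let $V$ be a finite-dimensional rational representation of $\Gb$, and $\Pi$ its set of $\Ab$-weights. We may assume that the norm of a vector is the maximum of the norms of its weight components. Let $E$ be the space of bounded maps $S\to V$, with the supremum norm. Each orbit spans a finite-dimensional subspace of $E$, so Lemma~\ref{lem-approx} applies to maps such as $g\mapsto gx-x'$.

For $\mu\in\Lambda$ we write $E=E^-_\mu\oplus E^0_\mu\oplus E^+_\mu$ and $x=x_\mu^-+x_\mu^0+x_\mu^+$, according to the sign of $\chi(\mu)$ for $\chi\in\Pi$. We omit $\mu$ when it is clear. Up to the signs that they give to $\Pi\cup\Phi$, there are only finitely many $\mu$. The group $P_\mu$ preserves $E^0\oplus E^+$, and $(n-1)(E^0\oplus E^+)\subset E^+$ for $n\in U_\mu$.

For $V=\End(W)$ with the conjugation action, $\Rep$ is a closed invariant subset of $E$. In this case $\Pb_\mu=\{g\in\Gb:g^-=0\}$ and $\Lb_\mu=\{g\in\Gb:g=g^0\}$.

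\subsection{Sequences}
We prove uniform estimates by contradiction, using sequences. The index $i$ is omitted, and $S$ may depend on $i$. The cocharacters called $\mu$ and $\nu$ do not depend on $i$. Assertions are meant for large $i$, and we pass to subsequences freely. We write $x=O(y)$ if $|x|\le C|y|$ with $C$ independent of $i$, and $x=o(y)$ if $|x|\le\eps_i|y|$ with $\eps_i\to0$. We write $x\asymp y$ if $x=O(y)$ and $y=O(x)$. For bounded sequences $p$ in $P_\mu$ and $\bar p$ in $P_{-\mu}$,
\begin{equation}\label{eq-tri}
(px)^-\asymp x^-,\qquad(\bar px)^+\asymp x^+.
\end{equation}

A sequence $\lambda$ in $\Lambda$ has \emph{type $\mu$} if, for each $\chi\in\Pi\cup\Phi$, the sequence $\chi(\lambda)$ tends to $+\infty$, is zero, or tends to $-\infty$, according as $\chi(\mu)$ is positive, zero or negative. For $a=a_\lambda$ we then have
\begin{equation}\label{eq-type}
(ax)^-=o(x^-),\qquad(ax)^0=x^0,\qquad x^+=o((ax)^+).
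\end{equation}
Moreover $a$ centralizes $L_\mu$, and $aua^{-1}\to1$, $a^{-1}na\to1$ for bounded $u\in U_{-\mu}$, $n\in U_\mu$.

\begin{lemm}\label{lem-type}
After extraction, every sequence $\xi$ in $\Lambda\otimes\RR$ is at bounded distance from a sequence in $\Lambda$ of some type.
\end{lemm}

\begin{proof}
Extract so that each $\chi(\xi)$ is bounded or tends to $\pm\infty$. Project $\xi$ to the common kernel of those $\chi$ for which it is bounded. This is a rational subspace, so we can round to a lattice point in it. Any late enough term of the resulting sequence serves as $\mu$.
\end{proof}

\subsection{Bruhat and Cartan decompositions}
The next lemma is classical for local fields. We include a proof of the general case.

\begin{lemm}\label{lem-dec}
Let $g$ be a sequence in $G$. After extraction, it has the following decompositions.
\begin{enumerate}
\item Given $\mu,\nu\in\Lambda$, we have $g=p\,e\,w\,b$ with $p\in P_\mu$, $e\to1$, $w$ a fixed element normalizing $\Ab$, and $b\in P_\nu$ bounded.
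\item We have $g=k\,a_\lambda k'$ with $k,k'$ bounded and $\lambda$ of some type.
\end{enumerate}
In particular, for some constant $C$, every coset $P_\mu g$ contains an element of norm at most $C$.
\end{lemm}

\begin{proof}
(1) Using the Weyl group, it suffices to treat the case $P_\mu=P_\nu=B$. Let $\omega$ be a nonprincipal ultrafilter, and $\KK_\omega$ the field of bounded sequences in $\KK$ modulo those tending to $0$ along $\omega$. By Lemma~\ref{lem-approx} applied in affine charts, a $\KK$-variety with a $\KK_\omega$-point has a $\KK$-point.

Normalizing homogeneous coordinates, the sequence $Bg$ has a limit $z$ in the projective variety $\Bb\backslash\Gb$ over $\KK_\omega$. The relative Bruhat cells contain all $\KK$-points of this variety. Their complement is a finite union of $\KK$-varieties, so they also contain $z$. Each cell is isomorphic, through $b\mapsto\Bb wb$, to a subgroup of $\Nb$ which is an affine space. Hence $z$ is the limit of $Bwb$ for a bounded sequence $b$ in $N$. Then $Bgb^{-1}w^{-1}$ tends to the base point along a subsequence, so it equals $Be$ with $e\to1$ in $N^-$.

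(2) Let $f(g)$ be the determinant of the map $\mathfrak n\to\mathfrak g/\mathfrak b^-\cong\mathfrak n$ induced by $\mathrm{Ad}(g)$. Then $f(\bar pgp)=f(\bar p)f(g)f(p)$ for $\bar p\in\Bb^-$ and $p\in\Bb$. Also $f=1$ on $\Nb$ and $\Nb^-$, and $\{f\ne0\}=\Nb^-\Zb\Nb$.

The two-sided $G$-translates of $f$ span a finite-dimensional space. Choose a basis of translates, and multiply $g$ on both sides by the elements defining the basis function that is largest at $g$. We may thus assume that $f(g)\neq0$ and that $f(kgk')=O(f(g))$ for all bounded $k,k'$. Write $g=uzn$ in $N^-ZN$. By (1), $u=kp$ with $k$ bounded and $p\in B$. From $f(k^{-1}g)=f(p)f(g)$ we see that $f(p)$ is bounded. Since $1=f(u)=f(k)f(p)$, the sequence $k$ is bounded in the affine variety $\{f\ne0\}$. Its $N^-$-component $u$ is therefore bounded. By symmetry, so is $n$.

Finally, an anisotropic reductive group over $\KK$ has a bounded group of rational points (Bruhat--Tits--Rousseau, see \cite{Pr}, in the non-archimedean case). This applies to $\Zb/\Ab$. A basis of the rational characters of $\Zb$ defines a finite morphism $\Zb\to(\Zb/\Ab)\times\mathbf G_m^d$. So $za_\xi^{-1}$ is bounded for a suitable sequence $\xi$ in $\Lambda$, and Lemma~\ref{lem-type} concludes.
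\end{proof}

\section{Uniformly completely reducible points}\label{s-ucr}

\begin{defi}\label{def-ucr}
A point $x\in E$ is \emph{$C$-cr} if, for every $\mu\in\Lambda$, every coset $P_\mu g$ contains an element $k$ such that
\[
|k|\le C\qquad\text{and}\qquad|(kx)^+_\mu|\le C\,|(kx)^-_\mu|.
\]
A sequence is \emph{uniformly cr} if its terms are $C$-cr for one value of $C$.
\end{defi}

For a representation $\rho$, the quantities $(k\cdot\rho)^-$ and $(k\cdot\rho)^+$ measure how far $\rho$ is from lying in $g^{-1}P_\mu g$ and in the opposite subgroup $k^{-1}P_{-\mu}k$. If $x$ is uniformly cr and $k$ is bounded, then $kx$ is uniformly cr. By Lemma~\ref{lem-dec}, the $G$-fixed points, and in particular $0$, are $C$-cr for large $C$.

\subsection{Choice of an opposite}
A single opposite parabolic subgroup can be used for all nearby parabolic subgroups.

\begin{lemm}\label{lem-opp}
Let $x$ be uniformly cr and $\mu\in\Lambda$. There is a bounded sequence $n$ in $U_\mu$ such that
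\[
(nx)^+=O\big((enx)^-\big)\quad\text{for every sequence $e\to1$ in $G$.}
\]
In particular $(nx)^+=O(x^-)$.
\end{lemm}

\begin{proof}
Let $x$ be $C$-cr, and let $D\subset U_{-\mu}$ be a polydisc about $1$ in root coordinates, of radius at most $1$. If $u\in D$, $p\in P_\mu$ and $|pu|\le C$, then $p$ lies in a bounded set independent of $D$. Fix $D$ so small that $pup^{-1}$ then lies in the big cell, with bounded components. Every such $pu=(pup^{-1})p$ can then be written $\bar pn$, with $\bar p\in P_{-\mu}$ and $n\in U_\mu$ bounded.

Put $m=\inf_{u\in D}|(ux)^-|$, and choose $u\in D$ with $|(ux)^-|\le2m$, using Lemma~\ref{lem-approx} if $m=0$. Let $k=pu=\bar pn$ be the element of $P_\mu u$ given by Definition~\ref{def-ucr}. By \eqref{eq-tri},
\[
(nx)^+\asymp(kx)^+=O((kx)^-)=O(m).
\]
If $e\to1$, write $n^{-1}en=p'u'$ with $p'\in P_\mu$ and $u'\in U_{-\mu}$ tending to $1$. Then $(enx)^-\asymp(u'x)^-$, which has norm at least $m$ because $u'\in D$.
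\end{proof}

\subsection{The Lipschitz estimate}

\begin{prop}\label{prop-pair}
Let $x,x'$ be uniformly cr, and let $y'\in Gy$ with $y-x=O(\delta)$ and $y'-x'=O(\delta)$. After extraction, there are bounded $k,k'$ in $G$ and a sequence $\lambda$ of some type $\mu$ such that $Y=ky$ and $Y'=k'y'$ satisfy
\[
Y'=a_\lambda Y,\qquad Y^\pm=O(\delta),\qquad Y'^\pm=O(\delta).
\]
In particular $Y'-Y=O(\delta)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-dec} we may assume that $y'=ay$, where $a=a_\lambda$ and $\lambda$ has type $\mu$. Apply Lemma~\ref{lem-opp} to $(x',\mu)$ and to $(x,-\mu)$, obtaining bounded $n\in U_\mu$ and $u\in U_{-\mu}$. Since $u_1=au^{-1}a^{-1}\to1$, we can write $nu_1n^{-1}=\bar p\,n_1$ with $\bar p\in P_{-\mu}$ and $n_1\in U_\mu$ tending to $1$. Then
\[
ny'=n\,u_1\,a\,uy=\bar p\,n_1n\,a\,uy=\bar p\,a\,n_2\,uy,
\]
where $n_2=a^{-1}n_1na\in U_\mu$ tends to $1$. Put $k=n_2u$ and $k'=\bar p^{-1}n$, so that $Y'=aY$.

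By \eqref{eq-tri} and the choice of $n$ and $u$,
\[
(k'x')^+\asymp(nx')^+=O((k'x')^-),\qquad(kx)^-\asymp(ux)^-=O((kx)^+).
\]
Hence $|Y'^+|+|Y^-|=O(\delta+|Y'^-|+|Y^+|)$. On the other hand, \eqref{eq-type} gives $|Y'^-|+|Y^+|=o(|Y'^+|+|Y^-|)$. So all four components are $O(\delta)$. Finally $Y'^0=Y^0$.
\end{proof}

\begin{theo}\label{thm-lip}
For every $C$ there is $C'$ with the following property. If $x,x'\in E$ are $C$-cr and $x'\in\ov{Gy}$, there is $k\in G$ with
\[
|k|\le C'\qquad\text{and}\qquad|kx-x'|\le C'\dist(x,Gy).
\]
In particular $|x'|\le C'|y|$ for large enough $C'$, and the $C$-cr points of $\ov{Gy}$ lie in a single orbit.
\end{theo}

\begin{proof}
Let $\delta>\dist(x,Gy)$. The orbit $Gy$ has points within $\delta$ of $x$ and of $x'$. By Proposition~\ref{prop-pair}, there is a uniformly bounded $k$ with $kx-x'=O(\delta)$. If the distance is positive, take $\delta$ equal to twice its value. If it is zero, let $\delta\to0$ and use Lemma~\ref{lem-approx}. The last assertions are the cases $x=0$ and $x\in\ov{Gy}$.
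\end{proof}

\subsection{Levi subgroups}
The next statement is a quantitative version of \cite[Prop.~2.7]{Se}; see also \cite{BHMR}.

\begin{prop}\label{prop-levi}
Let $\nu\in\Lambda$. A sequence $x$ in $E^0_\nu$ that is uniformly cr for $L=L_\nu$ is uniformly cr for $G$.
\end{prop}

\begin{proof}
Given $\mu$ and a sequence of cosets $P_\mu g$, we must find, after extraction, a bounded $k\in P_\mu g$ with $(kx)^+=O((kx)^-)$. Superscripts without a subscript refer to $\mu$.

\emph{Reduction of the coset.} Write $g=pewb$ as in Lemma~\ref{lem-dec}. Replacing $\mu$ by $w^{-1}\mu$, we may assume that $w=1$. Absorbing the $L$-component of $b$ into $x$, we may assume that the coset is $P_\mu ev$, with $e\to1$ and $v\in U_\nu$ bounded. Let $n\in U_\mu\cap L$ be given by Lemma~\ref{lem-opp} for $L$. Replacing $x$ by $nx$ changes the coset to $P_\mu(nen^{-1})(nvn^{-1})$, which has the same form. We may therefore assume that
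\begin{equation}\label{eq-L}
x^+=O((lx)^-)\quad\text{for every $l\to1$ in $L$.}
\end{equation}

Write $v=v'v''$ with $v'\in U_\nu\cap P_\mu$ and $v''\in U_\nu\cap U_{-\mu}$ bounded. The coset is $P_\mu(v'^{-1}ev')v''=P_\mu uv''$, for some $u\to1$ in $U_{-\mu}$. Put $k=uv''\in U_{-\mu}$. Decomposing $u$ according to the signs of the roots on $\nu$, we get
\[
k=e_1v_1l,\qquad e_1\in U_{-\nu},\quad v_1\in U_\nu\cap U_{-\mu},\quad l\in L\cap U_{-\mu},
\]
with $e_1\to1$, $l\to1$ and $v_1$ bounded.

\emph{The estimate.} Put $y=lx\in E_\nu^0$ and $z=kx$. By \eqref{eq-tri} and \eqref{eq-L}, we have $z^+\asymp x^+\asymp y^+=O(y^-)$. It remains to show that $y^-=O(z^-)$. Let $r=(v_1-1)y\in E^+_\nu$. Then
\[
z=y+r+(e_1-1)y+(e_1-1)r,\qquad(e_1-1)y\in E^-_\nu.
\]
Project to the weight spaces with $\chi(\mu)<0$ and $\chi(\nu)\ge0$. As $y$ and $r$ involve different weights, we obtain
\[
\max(|y^-|,|r^-|)\le|z^-|+o(r).
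\]
Since $v_1\in U_{-\mu}$, the vector $r-r^-$ depends only on $y^+$, and it is $O(y^+)=O(y^-)$. Thus $r=O(\max(|y^-|,|r^-|))$, and the error term can be absorbed.
\end{proof}

\section{Normal forms}\label{s-nf}

\subsection{The exponent of a set of weights}

\begin{defi}
Let $\Sigma$ be a finite set of characters of $\Ab$. A \emph{positive circuit} is a relation $\sum_{j=0}^mc_j\chi_j=0$ between distinct elements of $\Sigma$, with all $c_j>0$ and $\chi_1,\dots,\chi_m$ linearly independent. Let $h(\Sigma)$ be the largest value of $(c_0+\dots+c_m)/c_0$ over all positive circuits, or $1$ if there is none.
\end{defi}

We have $h(\Phi)=h$. Indeed, in a positive circuit of roots, $\chi_1,\dots,\chi_m$ are positive for some choice of simple roots. Taking heights gives
\[
c_0(h-1)\ge c_0\,\mathrm{ht}(-\chi_0)\ge c_1+\dots+c_m .
\]
Equality holds for the relation expressing a root of largest height in terms of simple roots.

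\begin{lemm}\label{lem-LP}
For $\lambda\in\Lambda$ and $\ell\ge0$ there is $\xi\in\Lambda\otimes\RR$ such that, for all $\chi\in\Sigma$,
\[
\chi(\xi)\le(h(\Sigma)-1)\ell\qquad\text{and}\qquad\chi(\xi)\le\max(\chi(\lambda),-\ell).
\]
\end{lemm}

\begin{proof}
Let $b_\chi\ge-\ell$ be the smaller of the two bounds. By Farkas' lemma, it suffices to check that $\sum c_\chi b_\chi\ge0$ for every relation $\sum c_\chi\chi=0$ with $c_\chi\geq0$. The cone of these relations is generated by the positive circuits. For a positive circuit, the inequality is clear if $b_{\chi_j}\ge\chi_j(\lambda)$ for all $j$. Otherwise, after renumbering, $b_{\chi_0}=(h(\Sigma)-1)\ell$. The sum is then at least $\ell\,(c_0(h(\Sigma)-1)-c_1-\dots-c_m)\ge0$.
\end{proof}

\subsection{Truncating a conjugation}
We treat two cases together.
\begin{itemize}
\item In the \emph{linear case}, $V$ is arbitrary and $\Sigma=\Pi$.
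\item In the \emph{group case}, $V=\End(W)$, the point $y$ below lies in $G^S$, both $|y|$ and $\delta$ are at most $C$, and $\Sigma=\Phi$.
\end{itemize}
In the group case, the weights of $\End(W)$ would in general give a worse exponent than the roots.

\begin{prop}\label{prop-trunc}
For every $C$ there is $C'$ with the following property. Let $x,x'$ be $C$-cr, let $|y-x|\le\delta$ with $\delta>0$, and let $x'\in\ov{Gy}$. For every $0<\eta\le1$ there is $g=k_1a_{\lambda_1}k_2$ in $G$, with $|k_1|,|k_2|\le C'$, such that
\[
|gy-x'|\le C'\eta\delta\qquad\text{and}\qquad q^{\chi(\lambda_1)}\le C'\eta^{1-h(\Sigma)}\quad(\chi\in\Sigma).
\]
\end{prop}

\begin{proof}
We argue with sequences, allowing $\eta$ to vary. Choose $y'\in Gy$ with $|y'-x'|\le\eta\delta$. Take $Y=ky$ and $Y'=k'y'=a_\lambda Y$ as in Proposition~\ref{prop-pair}, with $\lambda$ of type $\mu$. Define $\ell$ by $q^{-\ell}=\eta$, and take $\xi$ as in Lemma~\ref{lem-LP}. By Lemma~\ref{lem-type}, $\lambda=\lambda_1+\lambda_2$, where $\lambda_1-\xi$ is bounded and $\lambda_2$ has some type $\nu$. The required bound on $\lambda_1$ holds.

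If $\chi\in\Sigma$ and $\chi(\nu)<0$, then $\chi(\lambda)<\chi(\xi)$, which forces $\chi(\xi)\le-\ell$. Thus, for $\chi\in\Sigma$,
\begin{equation}\label{eq-star}
\chi(\nu)<0\quad\Longrightarrow\quad\chi(\mu)<0\ \text{ and }\ q^{\chi(\lambda_1)}=O(\eta).
\end{equation}
Put $a_j=a_{\lambda_j}$ and $Y_1=a_1Y$. We claim that
\begin{equation}\label{eq-claim}
(Y_1)^-_\nu=O(\eta\delta).
\end{equation}
In the linear case this follows from \eqref{eq-star} and $Y^-_\mu=O(\delta)$.

\emph{Proof of \eqref{eq-claim} in the group case.} By \eqref{eq-star}, $P_\mu\subset P_\nu$. Both $Y$ and $Y'$ are bounded, so $Y_\mu^+\to0$ by \eqref{eq-type}. Fix any sequence $s$ in $S$.

The open set $\Pb_\mu\Ub_{-\mu}$ contains $\Pb_{-\mu}=\{g:g_\mu^+=0\}$. By the Nullstellensatz, there is a regular function $\varphi$ on $\Gb$, vanishing outside this open set, such that $1-\varphi$ lies in the ideal generated by the coordinates of $g_\mu^+$. Then $\varphi(Y(s))\to1$. Hence $Y(s)=pu$ with $p\in P_\mu$ and $u\in U_{-\mu}$ bounded. Left multiplication by $p^{-1}$ preserves $V_\mu^0\oplus V_\mu^+$, so $u-1=u_\mu^-=O(\delta)$.

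The root coordinates of $u$ are therefore $O(\delta)$. Those of $a_1ua_1^{-1}$ are bounded, because $\beta(\xi)\le0$ whenever $\beta(\mu)<0$. Those with $\beta(\nu)<0$ are $O(\eta\delta)$, by \eqref{eq-star}. Setting these last coordinates to zero, we see that $a_1ua_1^{-1}$ is within $O(\eta\delta)$ of $P_\nu$.

Next, $a_\lambda pa_\lambda^{-1}=Y'(s)(a_\lambda ua_\lambda^{-1})^{-1}$ is bounded and lies in $P_\nu$. Conjugation by $a_2^{-1}$ keeps it bounded, so $a_1pa_1^{-1}$ is a bounded sequence in $P_\nu$. Hence $Y_1(s)$ is within $O(\eta\delta)$ of $P_\nu$, which proves \eqref{eq-claim}.

\emph{End of the proof.} Superscripts now refer to $\nu$. Since $Y'=a_2Y_1$, we have $Y'^-=O(\eta\delta)$. Also $Y'$ is within $O(\eta\delta)$ of the uniformly cr sequence $k'x'$. Lemma~\ref{lem-opp} and \eqref{eq-tri} then give a bounded $n\in U_\nu$ with $(nY')^\pm=O(\eta\delta)$.

The sequence $n_2=a_2^{-1}na_2\in U_\nu$ is bounded, and $n_2Y_1=a_2^{-1}nY'$. By \eqref{eq-type}, $(n_2Y_1)^0=(nY')^0$ and $(n_2Y_1)^+=O(\eta\delta)$. By \eqref{eq-tri} and \eqref{eq-claim}, $(n_2Y_1)^-=O(\eta\delta)$. So $n_2Y_1-nY'=O(\eta\delta)$, and $g=(nk')^{-1}n_2\,a_1\,k$ satisfies $gy-y'=O(\eta\delta)$.
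\end{proof}

\subsection{Existence}
If $x^-_\nu=0$, we call $x^0_\nu$ a \emph{reduction} of $x$. It is the limit of $a_\nu^{-j}x$ as $j\to\infty$, so it lies in $\ov{Gx}$.

\begin{theo}\label{thm-exist}
There is a constant $C_0$ such that every $x\in E$ can be transformed into a $C_0$-cr point by finitely many reductions and translations by elements of $G$. In particular $\ov{Gx}$ contains a $C_0$-cr point.
\end{theo}

\begin{proof}
We use induction on $\dim V$, for all groups at once. Call $\nu\in\Lambda$ \emph{effective} if it acts nontrivially on $V$. If no $\nu$ is effective, all points are $C$-cr for the constant of Lemma~\ref{lem-dec}. Assume that some $\nu$ is effective. Call $x$ \emph{reducible} if $(gx)^-_\nu=0$ for some $g\in G$ and some effective $\nu$, and \emph{irreducible} otherwise.

Apply the induction hypothesis to the finitely many pairs $(L_\nu,V^0_\nu)$ with $\nu$ effective, and then Proposition~\ref{prop-levi}. This gives a constant $C_1$ such that every reducible point can be transformed into a point of
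\[
\mathcal N=\{z:\ z\text{ is $C_1$-cr, and }z\in E^0_\nu\text{ for some effective }\nu\}.
\]
It remains to find uniformly cr points in the irreducible orbits.

\emph{An irreducible orbit $Gx$ is at positive distance from $\mathcal N$.} Suppose that $gx-z\to0$, for sequences $g$ in $G$ and $z$ in $\mathcal N\cap E_\nu^0$, with $\nu$ effective. Apply Proposition~\ref{prop-pair} to the uniformly cr sequences $0$ and $z$, with $y=x$, $y'=gx$ and $\delta=|x|$. We get $k'gx=a_\lambda kx$, with $\lambda$ of type $\mu$ and $(kx)^+_\mu\to0$. If $\mu$ is effective, Lemma~\ref{lem-approx} shows that $x$ is reducible. If not, $a_\lambda$ acts trivially, so $(k'^{-1}kx)^-_\nu=(gx)^-_\nu\to0$. Lemma~\ref{lem-approx} again shows that $x$ is reducible.

\emph{Points almost closest to $\mathcal N$ are uniformly cr.} Consider a sequence of irreducible orbits, and let $\delta>0$ be their distances to $\mathcal N$. Choose $y$ in the orbit and $z\in\mathcal N$ with $|y-z|\le2\delta$. We claim that
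\begin{equation}\label{eq-stable}
\delta=O((ky)^-_\mu)\quad\text{for every effective $\mu$ and every bounded $k$.}
\end{equation}
Otherwise, after extraction, $\hat y=y-k^{-1}(ky)^-_\mu$ satisfies $\hat y-y=o(\delta)$. The point $\hat y$ is reducible, so $\ov{G\hat y}$ contains a point $z'\in\mathcal N$. Also $|\hat y-z|\le3\delta$. Apply the linear case of Proposition~\ref{prop-trunc} with a small $\eta$ independent of $i$. It gives a sequence $g$, of bounded operator norm on $V$, with $|g\hat y-z'|\le\delta/2$. Then $|gy-z'|\le\delta/2+o(\delta)$, contradicting the definition of $\delta$.

Now take $\mu$ and a sequence of cosets $P_\mu g$, and let $k\in P_\mu g$ be given by Definition~\ref{def-ucr} for $z$. If $\mu$ is not effective, then $(ky)^+=0$. If it is, \eqref{eq-stable} gives
\[
(ky)^+=O(|(kz)^-|+\delta)=O(|(ky)^-|+\delta)=O((ky)^-).
\]
So $y$ is uniformly cr.
\end{proof}

We fix such a $C_0$; any larger constant would also do. Let $\mathcal M\subset E$ be the set of $C_0$-cr points. It contains $0$. The points of $\mathcal M\cap\ov{Gx}$ are the \emph{normal forms} of $x$. By Theorem~\ref{thm-lip}, they lie in one orbit and are $O(x)$.

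\section{Modulus of continuity and quotient space}\label{s-quot}

\subsection{The H\"older estimate}

\begin{theo}\label{thm-holder}
Let $x,y\in E$ have normal forms $x',y'$. Put $\eps=|x-y|$ and $\Delta=\dist(x,\mathcal M)$. There is $k\in G$ with $|k|\le C$ and
\[
|kx'-y'|\le C\,\eps^{1/H}(\eps+\Delta)^{1-1/H}
\]
in each of the following cases.
\begin{enumerate}
\item $V$ is arbitrary, $H=h(\Pi)$, and $C$ depends only on $G$ and $V$.
\item $V=\End(W)$, the points $x,y$ lie in $G^S$ and have norm at most $r$, $H=h$, and $C$ depends only on $G$ and $r$.
\end{enumerate}
\end{theo}

Since $\Delta\le|x|$, case (2) contains part (2) of the theorem in the introduction.

\begin{proof}
Theorem~\ref{thm-lip} covers the case $\eps=0$. Otherwise put $\delta=\eps+\Delta$ and $\eta=(\eps/\delta)^{1/H}$, so that $\eta^{1-H}\eps=\eta\delta$. By Theorem~\ref{thm-lip}, it suffices to prove that $\dist(x',Gy)=O(\eta\delta)$.

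The point $x$ lies within $\delta$ of a point of $\mathcal M$. So Proposition~\ref{prop-trunc} gives $g=k_1a_{\lambda_1}k_2$ with $gx-x'=O(\eta\delta)$. In case (1), the operator norm of $g$ is $O(\eta^{1-H})$. Hence $gy-gx=O(\eta\delta)$, as required.

In case (2), we argue with sequences. If $\eps$ is bounded below, then so is $\eta\delta\geq\eps$, and the conclusion holds because $x'$ and $y$ are bounded. Suppose that $\eps\to0$. For $s\in S$, put $e=x(s)^{-1}y(s)=1+O(\eps)$, and write $k_2ek_2^{-1}=uzn$ in $N^-ZN$. Then $z-1$ and the root coordinates of $u$ and $n$ are $O(\eps)$. Conjugation by $a_{\lambda_1}$ fixes $z$ and multiplies the root coordinates by $O(\eta^{1-h})$. They become $O(\eta\delta)$, and in particular stay bounded. Hence $geg^{-1}=1+O(\eta\delta)$. Since $g\cdot x$ is bounded,
\[
gy(s)g^{-1}=(gx(s)g^{-1})(geg^{-1})=gx(s)g^{-1}+O(\eta\delta),
\]
uniformly in $s$.
\end{proof}

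\subsection{Optimality}

\begin{lemm}\label{lem-ss}
Let $\mu\in\Lambda$ be positive on the roots of $\Nb$. Let $v\in V$ be fixed by $\mu$, and suppose that its component $v_0$ of $\Ab$-weight zero is nonzero. Then $0\notin\ov{Gv}$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem-dec}, applied to $\Gb$ and then to $\Zb$, a sequence in $G$ can be written $g=knza_\lambda$, with $n\in N=U_\mu$ and with $k\in G$, $z\in Z$ bounded. We have $(nza_\lambda v)^0_\mu=za_\lambda v$, whose component of weight zero is $zv_0$. So $|gv|$ is bounded below.
\end{proof}

The example below is modelled on Kostant's cyclic elements \cite{Ko}. It proves part (3) of the theorem in the introduction.

\begin{prop}\label{prop-sharp}
Suppose that $h\ge2$, that $S$ is finite, and that $\Gamma$ maps onto a free group of rank two. There are representations $\rho_\tau\ne\rho_0$ tending to $\rho_0$, and $c>0$, such that the trivial representation $1$ is the normal form of $\rho_0$ and
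\[
\dist(1,G\cdot\rho_\tau)\ge c\,|\rho_\tau-\rho_0|^{1/h}.
\]
\end{prop}

\begin{proof}
Let $\theta$ be a root of height $h-1$. Let $\mu\in\Lambda$ take the same value $m>0$ on all simple roots. Let $X_1$ be a sum of nonzero root vectors, one for each simple root, and let $X_2\ne0$ be a root vector for $-\theta$. Choose $\Ab$-equivariant isomorphisms $\phi:\mathfrak n\to\Nb$ and $\phi^-:\mathfrak n^-\to\Nb^-$ tangent to the identity. For small $\tau\in\KK$, nonnegative if $\KK=\RR$, let $\rho_\tau$ factor through the free group and send its basis $\gamma_1,\gamma_2$ to
\[
\phi(X_1),\qquad\phi^-(\tau^{mh}X_2).
\]
Then $\rho_\tau-\rho_0=O(\tau^{mh})$. The representation $\rho_0$ has values in $N$, so its normal form is $1$.

For $\tau\neq0$, conjugation by $\mu(\tau)$ takes these two elements to $\phi(\tau^mX_1)$ and $\phi^-(\tau^mX_2)$. Therefore
\[
x_\tau=\tau^{-m}\big((\mu(\tau)\cdot\rho_\tau)(\gamma_j)-1\big)_{j=1,2}\longrightarrow X=(X_1,X_2)\quad\text{in }\End(W)^2.
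\]
Suppose that $\dist(1,G\cdot\rho_\tau)=o(\tau^m)$ along a sequence $\tau\to0$. Then $\dist(0,Gx_\tau)\to0$, so the normal forms of $x_\tau$ tend to $0$ by Theorem~\ref{thm-lip}. By Theorem~\ref{thm-holder}(1), the normal form of $X$ is $0$. Hence $0$ lies in the closure of the orbit of $v=X_1^{\otimes(h-1)}\otimes X_2$. But $v$ is fixed by $\mu$, and it has a nonzero component of weight zero because $\theta$ is a sum of $h-1$ simple roots. This contradicts Lemma~\ref{lem-ss}.
\end{proof}

\begin{rema}
The exponent in Theorem~\ref{thm-holder}(1) is also optimal as soon as $S$ has more than $\dim\Ab$ elements. Suppose that $h(\Pi)>1$, and take a positive circuit with integer coefficients realizing it. Choose nonzero vectors $v_j$ of weight $\chi_j$, and put $x_\tau=(\tau v_0,v_1,\dots,v_m,0,\dots)$. The normal form of $x_0$ is $0$, since $\chi_1,\dots,\chi_m$ are independent. Lemma~\ref{lem-ss}, applied to $\bigotimes v_j^{\otimes c_j}$, gives $|gx_\tau|^{c_0+\dots+c_m}\ge c\,|\tau|^{c_0}$ for all $g\in G$.
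\end{rema}

\subsection{Semisimplification and largest Hausdorff quotient}
We finish the proof of part (1).

\begin{theo}\label{thm-quot}
An orbit in $\Rep$ is cr if and only if it meets $\mathcal M$. Each $\ov{G\cdot\rho}$ contains exactly one cr orbit $\pi(\rho)$. The space $\Xcr$ is Hausdorff, the map $\pi:\Rep\to\Xcr$ is continuous, and every continuous invariant map from $\Rep$ to a Hausdorff space factors continuously through $\pi$.
\end{theo}

\begin{proof}
Let $\rho\in\Rep\cap\mathcal M$ have values in $g^{-1}P_\mu g$, and take $k\in P_\mu g$ as in Definition~\ref{def-ucr}. Then $(k\cdot\rho)^-=0$, hence $(k\cdot\rho)^+=0$. So $\rho$ has values in the Levi subgroup $k^{-1}L_\mu k$, and $\rho$ is cr.

Conversely, a cr representation $\rho$ with values in $P_\nu$ has values in $nL_\nu n^{-1}$ for some $n\in U_\nu$. Its reduction is then $n^{-1}\cdot\rho$. So reductions preserve cr orbits, and by Theorem~\ref{thm-exist} each cr orbit meets $\mathcal M$. Existence and uniqueness of $\pi(\rho)$ follow from Theorems~\ref{thm-exist} and~\ref{thm-lip}.

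Let $\sigma$ be a normal form in $\xi\in\Xcr$. The map $\Rcr\to\Xcr$ is open, so the sets $\{\xi':\dist(\sigma,\xi')<\delta\}$ form a basis of neighbourhoods of $\xi$. Theorem~\ref{thm-holder} now shows that $\pi$ is continuous.

Suppose that the $\delta$-neighbourhoods attached to two normal forms $\sigma_1,\sigma_2$ meet for every $\delta$. By Theorem~\ref{thm-lip}, bounded conjugates of $\sigma_1$ and $\sigma_2$ lie within $O(\delta)$ of a common point. So $\sigma_2\in\ov{G\cdot\sigma_1}$, and the two orbits coincide. Thus $\Xcr$ is Hausdorff.

Finally, a continuous invariant map to a Hausdorff space is constant on orbit closures. It is therefore the composite of $\pi$ with the continuous map induced by its restriction to $\Rcr$.
\end{proof}

\begin{remas}
1. The topological part of this proof applies to any closed invariant subset of $E$, with the orbits meeting $\mathcal M$ in place of the cr orbits. Examples are the rational points of an affine $\Gb$-variety (compare \cite{Lu,Br} in characteristic zero), and the continuous representations of a compactly generated locally compact group, with $S$ a compact generating neighbourhood of $1$.

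2. Choose a normal form $\sigma_\xi$ in each $\xi\in\Xcr$, and put $D(\xi,\xi')=\dist(\sigma_\xi,\xi')$. By Theorem~\ref{thm-lip}, up to constant factors, $D$ is independent of the choices, symmetric, and satisfies the triangle inequality. So $D$ is a quasi-metric defining the topology of $\Xcr$, for which $\pi$ is $1/h$-H\"older on bounded sets. For non-archimedean $\KK$ we have not shown that $D$ is equivalent to a metric. Our proofs also do not give explicit constants.
\end{remas}

\subsection{Real and complex groups}
Let $\KK=\RR$ or $\CC$, and let $S$ be finite. Choose an inner product on $W$ for which $G$ is self-adjoint, and so are the elements $\mu(\tau)$ for $\mu\in\Lambda$ and $\tau>0$. Let $K\subset G$ be the compact subgroup of isometries. Give $\End(W)^S$ the Hilbert--Schmidt norm, and let $\Rep_{\min}$ be the set of representations of minimal norm in their orbit. Each orbit closure meets $\Rep_{\min}$ in exactly one $K$-orbit \cite{KN,RS}. This defines the Kempf--Ness map $\Rep\to\Rep_{\min}/K$, whose target carries the quotient Euclidean metric. Here constants may depend on $S$.

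\begin{coro}\label{cor-KN}
The Kempf--Ness map is $1/h$-H\"older on bounded subsets of $\Rep$. The exponent is optimal under the hypotheses of Proposition~\ref{prop-sharp}.
\end{coro}

\begin{proof}
Every coset $P_\mu g$ contains some $k\in K$. If $x$ is minimal, so is $kx$, and differentiating along $\mu$ gives $\sum_\chi\chi(\mu)|(kx)_\chi|^2=0$. Hence minimal points are $C$-cr for a uniform $C$, and we may take them as normal forms. By Theorem~\ref{thm-holder}, it remains to prove the following: if $x,x'$ are minimal and $|gx-x'|\le\delta$ with $g$ bounded, then $\dist(Kx,x')=O(\delta)$.

By the polar decomposition, we may assume that $g$ acts as $e^\zeta$, where $\zeta$ is a bounded self-adjoint operator coming from the Lie algebra. Put $y=e^\zeta x$. Minimality gives $\langle\zeta x,x\rangle=\langle\zeta x',x'\rangle=0$. The first equality yields
\[
\langle\zeta y,y\rangle=2\int_0^1|\zeta e^{\tau\zeta}x|^2\,d\tau\ge c\,|\zeta x|^2 .
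\]
The second yields $\langle\zeta y,y\rangle=O(\delta|\zeta x|+\delta^2)$. So $\zeta x=O(\delta)$, whence $y-x=O(\delta)$ and $x'-x=O(\delta)$. Optimality follows from Proposition~\ref{prop-sharp}.
\end{proof}

\end{document}
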